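\documentclass[reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\comp}{^{\mathsf{c}}}
\newcommand{\cl}{c\ell}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Con}{\mathbb{C}}

\begin{document}

\title[The characterisation of congruence biframes]
{A direct proof of the characterisation of congruence biframes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Manuell showed that a strictly zero-dimensional biframe is a congruence biframe precisely when each
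 of its closed elements is the closure of a clear element. We give a short proof of this theorem.
 We write down the isomorphism and its inverse explicitly and verify them using little more than
 the distributive law. The internal characterisation of congruence frames follows.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The congruences on a frame $L$ form a new frame $\Con L$, which Joyal and Tierney \cite{JoyalTierney}
identified as the result of freely adding complements to $L$. The problem of recognising such frames
from their own structure goes back to Isbell. Its compact case was settled by Dow and Watson
\cite{DowWatson} and by Isbell \cite{Isbell}. Manuell \cite[Theorem~5.7]{Manuell} solved it in general,
working with the strictly zero-dimensional biframes of Banaschewski and Br\"ummer
\cite{BanaschewskiBrummer}. Such a biframe carries a closure map, and it is a congruence biframe if and
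only if every non-empty fibre of this map has a greatest element. These greatest elements are called
clear. A second characterisation, by quasi-uniform completeness, was given later in
\cite{ManuellBicompletion}.

The proof in \cite{Manuell}, which is the only one we know of, rests on a fair amount of theory. The
universal property of $\Con L$ is used to present a given biframe as a dense quotient $\chi$ of a
congruence biframe. One then computes the first parts of closed quotients, shows that the right adjoint
$\chi_*$ preserves closed elements and commutes with closure, and passes through Boolean quotients to see
that $\chi_*$ preserves clear elements. This makes $\chi$ codense, and injectivity is deduced from
zero-dimensionality.

Our proof needs none of these steps. We send an element $m$ to the congruence which identifies closed
elements $x$ and $y$ when $x \vee m = y \vee m$. This is an order embedding for formal reasons, and a
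single calculation with a clear element shows that it is onto (Proposition~\ref{prop:onto}). The
calculation is modelled on the fact that a dense set stays dense when a nowhere dense set is removed from
it. The only results we quote are the textbook facts about $\Con L$ that are needed to state the theorem.

The theorem, its corollary and the terminology are Manuell's, as is the idea of regarding elements as
congruences \cite[Section~4]{Manuell}. The formula in Lemma~\ref{lem:necessity} is taken from
\cite{ManuellClear}, where it is derived from Madden's description \cite{Madden} of the largest dense
congruence. Our choice of clear element in Proposition~\ref{prop:onto} parallels the proof in
\cite{ManuellClear} that every congruence is a meet of clear ones. What we contribute is the direct
argument for surjectivity.

\section{Background}

A general reference for frames and their congruences is \cite{PicadoPultr}.

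\subsection{Frames and congruences}

By a \emph{frame} we mean a complete lattice in which binary meets distribute over all joins. Subframes
and homomorphisms respect finite meets and all joins, including the empty ones. If $x$ has a complement
$x\comp$, then distributivity gives
\begin{equation}\label{eq:shunt}
 y \wedge x\comp \le m \iff y \le x \vee m.
\end{equation}

An equivalence relation $C$ on a frame $L$ is a \emph{congruence} if it is compatible with finite meets
and all joins. Its classes then form a frame $L/C$ and $x \mapsto [x]$ is a homomorphism. Under
inclusion, the congruences form a frame $\Con L$. It is generated by the complementary pairs
\[
 \nabla_a = \{(x,y) \mid x \vee a = y \vee a\}, \qquad
 \Delta_a = \{(x,y) \mid x \wedge a = y \wedge a\} \qquad (a \in L),
\]
and $a \mapsto \nabla_a$ embeds $L$ as a subframe $\nabla L$ of $\Con L$. The least congruence containing
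$(0,a)$ is $\nabla_a$.

\subsection{Biframes and closure}

A \emph{strictly zero-dimensional biframe} $\M$ consists of a frame $\M_0$ and two subframes $\M_1$ and
$\M_2$ such that each element of $\M_1$ has a complement in $\M_0$, these complements generate $\M_2$,
and $\M_1 \cup \M_2$ generates $\M_0$. A homomorphism of biframes is a frame homomorphism which respects
both subframes. Taking $\M_0 = \Con L$ and $\M_1 = \nabla L$ gives the \emph{congruence biframe} of $L$,
also written $\Con L$. We call $\M$ \emph{congruential} if it is isomorphic to a congruence biframe.

The members of $\M_1$ are said to be \emph{closed}. The \emph{closure} $\cl(m)$ of $m \in \M_0$ is the
join of the closed elements below $m$. It is closed, and a closed element lies below $m$ exactly when it
lies below $\cl(m)$.

\begin{definition}[\cite{Manuell}]
 An element $b \in \M_0$ is \emph{clear} if $\cl(m) = \cl(b)$ implies $m \le b$. An element is
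 \emph{clarifiable} if its closure is the closure of some clear element.
\end{definition}

Since $\cl$ is idempotent, all elements are clarifiable as soon as the closed ones are.

\section{Elements as congruences}

Fix a strictly zero-dimensional biframe $\M$ and write $L = \M_1$. For $m \in \M_0$ put
\[
 \theta(m) = \{(x,y) \in L \times L \mid x \vee m = y \vee m\}.
\]
This is a congruence on $L$, because $x \mapsto x \vee m$ preserves binary meets and non-empty joins.

\begin{lemma}\label{lem:embedding}
 The map $\theta\colon \M_0 \to \Con L$ is an order embedding and $\theta(a) = \nabla_a$ for $a \in L$.
\end{lemma}
\begin{proof}
 It is immediate that $\theta$ is monotone and that $\theta(a) = \nabla_a$. The elements
 $y \wedge x\comp$ with $x,y \in L$ are closed under finite meets and generate $\M_0$, so every element
 of $\M_0$ is a join of them. By \eqref{eq:shunt}, we have $y \wedge x\comp \le m$ if and only if
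 $(x, x \vee y) \in \theta(m)$. Hence $\theta(m) \subseteq \theta(n)$ implies $m \le n$.
\end{proof}

\section{Clear elements and congruence biframes}

We now show that clear elements force $\theta$ to be onto. This is the main step.

\begin{proposition}\label{prop:onto}
 Suppose that every closed element of $\M$ is clarifiable and let $C$ be a congruence on $L$. Then
 $C = \theta(m)$, where $m = \bigvee \{ y \wedge x\comp \mid (x,y) \in C \}$.
\end{proposition}
\begin{proof}
 If $(x,y) \in C$, then $y \le x \vee m$ by \eqref{eq:shunt} and $x \le y \vee m$ by symmetry. So
 $C \subseteq \theta(m)$.

 Now take $(u,v) \in \theta(m)$. By symmetry it is enough to show that $[v] \le [u]$ in $L/C$. Let
 $a = \bigvee\{w \in L \mid [w] \le [u]\}$ and let $b$ be the clear element with closure $a$. The
 quotient map preserves joins, so $[a] \le [u]$. Thus for closed $w$ we have
 \begin{equation}\label{eq:test}
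  w \le b \iff w \le a \iff [w] \le [u].
 \end{equation}

 We claim that $m \le b$. Take $(x,y) \in C$ and a closed element $z \le b \vee (y \wedge x\comp)$.
 Meeting with $x$ gives $z \wedge x \le b$. Since $[z \wedge x] = [z \wedge y]$, it follows from
 \eqref{eq:test} that $z \wedge y \le b$. But $z \le b \vee y$ and so
 \[
  z \le b \vee (z \wedge y) = b.
 \]
 Therefore $b \vee (y \wedge x\comp)$ has the same closure as $b$. As $b$ is clear, we obtain
 $y \wedge x\comp \le b$, which proves the claim.

 Finally, $u \le b$ by \eqref{eq:test}, so $v \le u \vee m \le b$. Applying \eqref{eq:test} again gives
 $[v] \le [u]$.
\end{proof}

The converse direction is well known, but we include a proof.

\begin{lemma}\label{lem:necessity}
 For any frame $K$, every closed element $\nabla_a$ of $\Con K$ is clarifiable.
\end{lemma}
\begin{proof}
 We have $\nabla_x \subseteq C$ if and only if $(0,x) \in C$. So a congruence has closure $\nabla_a$
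 exactly when its class of $0$ is ${\downarrow}a = \{x \mid x \le a\}$. Consider the equivalence relation
 \[
  \partial_a = \{(x,y) \mid x \wedge z \le a \iff y \wedge z \le a \text{ for all } z \in K\}.
 \]
 It is compatible with joins by the frame law. It is compatible with meets, since for
 $(x,y), (x',y') \in \partial_a$ we have
 \[
  x \wedge x' \wedge z \le a \iff y \wedge x' \wedge z \le a \iff y \wedge y' \wedge z \le a.
 \]
 Its class of $0$ is ${\downarrow}a$. If $C$ is any congruence whose class of $0$ is ${\downarrow}a$ and
 $(x,y) \in C$, then $x \wedge z$ and $y \wedge z$ share a class, so that both or neither lie in
 ${\downarrow}a$. Hence $C \subseteq \partial_a$, and $\partial_a$ is clear with closure $\nabla_a$.
\end{proof}

\begin{theorem}[Manuell]\label{thm:main}
 For a strictly zero-dimensional biframe $\M$, the following conditions are equivalent.
 \begin{enumerate}[(1)]
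  \item $\M$ is congruential.
  \item Every closed element of $\M$ (equivalently, every element) is clarifiable.
  \item $\theta$ is an isomorphism of biframes from $\M$ to $\Con\M_1$.
 \end{enumerate}
\end{theorem}
\begin{proof}
 Isomorphisms preserve closure, so (1) implies (2) by Lemma~\ref{lem:necessity}. If (2) holds, then
 Lemma~\ref{lem:embedding} and Proposition~\ref{prop:onto} make $\theta$ an order isomorphism, and hence
 a frame isomorphism. It carries $\M_1$ onto $\nabla\M_1$. It therefore also matches up the subframes
 generated by the complements, and (3) holds. That (3) implies (1) is trivial.
\end{proof}

\begin{remark}
 The congruential coreflection of \cite{Manuell} is the unique biframe homomorphism
 $\chi\colon \Con\M_1 \to \M$ with $\chi(\nabla_a) = a$ for all $a \in \M_1$. When (3) holds,
 $\theta^{-1}$ has this property and so equals $\chi$. Thus the three conditions are also equivalent to
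 $\chi$ being an isomorphism.
\end{remark}

Forgetting the biframe structure, we recover \cite[Corollary~5.9]{Manuell}.

\begin{corollary}
 A frame $M$ is isomorphic to a congruence frame precisely when there is a map $c\colon M \to M$ which
 preserves finite meets, satisfies $c(c(m)) = c(m) \le m$ for all $m$, and has the following properties.
 \begin{enumerate}[(1)]
  \item Each element of its image $L$ has a complement in $M$.
  \item $M$ is generated by $L$ and these complements.
  \item For each $a \in L$, the set $c^{-1}(a)$ has a greatest element.
 \end{enumerate}
 Given such a map, $L$ is a subframe of $M$ and there is an isomorphism $M \cong \Con L$ which sends each
 $a \in L$ to $\nabla_a$.
\end{corollary}
\begin{proof}
 On a congruence frame take $c = \cl$. This preserves finite meets, since the closed elements form a
 subframe, and it satisfies (3) by Lemma~\ref{lem:necessity}. The other requirements are immediate.

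 Conversely, let $c$ be given. It is monotone and $L$ is its set of fixed points, so $c(m)$ is the
 greatest element of $L$ below $m$. The set $L$ is closed under finite meets. It is also closed under
 joins, since for $S \subseteq L$ we have $\bigvee S \le c(\bigvee S) \le \bigvee S$. By (1) and (2),
 $M$ and $L$ are the parts $\M_0$ and $\M_1$ of a strictly zero-dimensional biframe whose closure map is
 $c$. By (3) its closed elements are clarifiable, and Theorem~\ref{thm:main} shows that $\theta$ is the
 required isomorphism.
\end{proof}

\end{document}
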